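\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ngl}{\mathsf{neg}}
\newcommand{\mdr}{\mathsf{mod}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
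\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}

\title[Gram matrices without moment assumptions]{The Empirical Distribution of the Eigenvalues of a Non-centered Gram Matrix without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma=A+Y$ be a real $N\times n$ matrix, where $A$ is deterministic and $Y$ has independent entries. Suppose only that these entries tend to zero in probability, uniformly, as $N$ and $n$ grow proportionally. We prove that the empirical distribution of the eigenvalues of $\Sigma\Sigma^T$ has a deterministic equivalent, given by the unique solution of a system of $N+n$ distributional equations. There is no assumption on $A$, on the moments or the profile of $Y$, or on tightness. The error is bounded by a power of the negligibility parameter, with absolute constants. If each entry of $Y$ is nonzero with probability at most $p$, the mean distribution is within $Cp^\gamma$ of its equivalent in Kolmogorov distance, whatever the nonzero values are.
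\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a real $N\times n$ random matrix with independent entries, let $A$ be a real deterministic matrix of the same size, and put $\Sigma=A+Y$. Hachem, Loubaton and Najim \cite{HLN06} found the limiting distribution of the eigenvalues of $\Sigma\Sigma^T$ when $N$ and $n$ grow proportionally. They assume that $Y_{ij}=\sigma(i/N,j/n)X_{ij}/\sqrt n$, with $\sigma^2$ continuous and the $X_{ij}$ centered and i.i.d.\ with a moment of order $4+\epsilon$. They also assume that $A$ is pseudo-diagonal and that its entries have a compactly supported limiting distribution. In this article all these hypotheses are replaced by the standing hypothesis of the classical limit theory for independent sums: each entry of $Y$ is small with high probability.

For entries with finite variance, much more than \cite{HLN06} is known. Non-diagonal means were treated by Girko \cite{Gir}, by Dozier and Silverstein \cite{DS}, and in \cite{HLN07}, where the profile and the Euclidean norms of the rows and columns of $A$ are bounded. Local laws \cite{AEK} and matrix concentration inequalities \cite{BBvH,BvH} give quantitative versions, the latter for an arbitrary mean. In these works the equivalent depends on $Y$ only through its variances.

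That is no longer true for heavy-tailed or very sparse matrices. Ben Arous and Guionnet \cite{BG} and Bordenave, Caputo and Chafa\"{\i} \cite{BCC} studied i.i.d.\ entries attracted to a stable law. Belinschi, Dembo and Guionnet \cite{BDG} added a limiting profile and an i.i.d.\ diagonal perturbation, and treated centered Gram matrices. Bordenave and Lelarge \cite{BL} considered sparse graphs, and Jung \cite{Jung} considered i.i.d.\ arrays whose row sums converge in law. Sums of such matrices and general matrices are studied, under permutation invariance and bounds on norms or moments, by Male \cite{Male} and by Au et al.\ \cite{ACDGM}. In all these models the very large entries can be removed by a perturbation of small rank. Results that are uniform in the values of the entries are known for the rank: see \cite{CEGHR,HMZ}, which follow the rank formula of \cite{BLS}.

Our equivalent is defined as follows. For $\im z>0$, we look for random variables $g_i$ and $\tilde g_j$ in the upper half-plane which are distributed as the diagonal entries of
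$$
\begin{pmatrix}-z-\diag(\xi_i)&A\\ A^T&-z-\diag(\tilde\xi_j)\end{pmatrix}^{-1}.
$$
Here the $\xi_i$ and $\tilde\xi_j$ are independent, and they follow the compound Poisson laws accompanying the sums $\sum_jY_{ij}^2\tilde g_j$ and $\sum_iY_{ij}^2g_i$. This system has a unique solution. The average of the $\E g_i$ and $\E\tilde g_j$ is the Stieltjes transform of a probability measure, with distribution function $F$.

Suppose that each $Y_{ij}$ is centered and bounded by $\tau$ outside an event of probability at most $p$, on which it is arbitrary. Let $F^H$ be the distribution function of the eigenvalues of $H=\left(\begin{smallmatrix}0&\Sigma\\ \Sigma^T&0\end{smallmatrix}\right)$. We prove that for all $x\in\R$ and $\lambda>0$,
$$
F(x-\lambda)-C(p+\tau/\lambda)^\gamma\le \E F^H(x)\le F(x+\lambda)+C(p+\tau/\lambda)^\gamma ,
$$
where $C$ and $\gamma>0$ are absolute constants. This is a matrix counterpart of Kolmogorov's second uniform limit theorem, whose optimal scalar form is due to Zaitsev and Arak \cite{ZA}. We do not find the optimal exponent: our $\gamma$ is small, and we show that it cannot exceed $1/2$. In particular we do not improve the rates of \cite{AEK,BBvH,BvH} where these apply.

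The main difficulty is that every row may contain many arbitrarily large entries, so that truncation is impossible. We use instead estimates that are invariant under the isometries of the hyperbolic half-plane. Several ingredients are borrowed. The interpolation is in the spirit of \cite{BGT}, and the tree operator and its self-adjointness follow \cite{BCC}. Conditioning on a few random variables in order to decorrelate the others is the pinning idea of \cite{Mon}, which is used for ranks in \cite{CEGHR,HMZ}.

Section \ref{results} contains the assumptions and the two main statements, Theorems \ref{exist} and \ref{main}. They are proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{further} recovers the equations of \cite{HLN06,HLN07}, gives a rank formula and discusses sharpness.

\section{Approximation of the Stieltjes Transform}\label{results}

\subsection{Notations and Assumptions}
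We work with symmetric matrices $H=B+X$ of size $m$. The Gram case is the case where $m=N+n$,
$$
B=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad X=\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}.
$$

\begin{assump}\label{A1}
The matrix $B$ is real, symmetric and deterministic. The matrix $X$ is real and symmetric, its diagonal is zero, and its entries above the diagonal are independent.
\end{assump}

Denote by $\nu_{ab}$ the law of $X_{ab}$ for $a\ne b$, and put $\nu_{aa}=0$.

\begin{assump}\label{A2}
There are $p\in[0,1]$ and $\tau\ge0$ such that, for $a\neq b$,
$$
\nu_{ab}=(1-p_{ab})U_{ab}+p_{ab}V_{ab},\qquad 0\le p_{ab}\le p,
$$
where $U_{ab}$ is a centered probability measure on $[-\tau,\tau]$ and $V_{ab}$ is any probability measure on $\R$.
\end{assump}

We write $\Cp$ for the open upper half-plane and $\Arg$ for the principal argument. The letters $C$ and $\gamma\le 1$ denote positive absolute constants, which may change from line to line.

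\subsection{Resolvents and smoothed counting functions}
Let $\cZ$ be the set of diagonal matrices $Z=\diag(Z_a)$ with entries in $\Cp$. We always write $\eta=\im Z$, and we identify $z\in\Cp$ with $zI$. For $H$ Hermitian and $Z\in\cZ$, put
$$
G=(H-Z)^{-1},\qquad \Psi(H,Z)=\frac1\pi\sum_j\arccot x_j ,
$$
where the $x_j$ are the eigenvalues of $\eta^{-1/2}(H-\re Z)\eta^{-1/2}$ and $\arccot$ takes values in $(0,\pi)$. To \emph{delete} an index is to remove its row and column from $H-Z$. The new resolvent is then padded with zeros.

\begin{prop}\label{basic}
Let $G^{(a)}$ be the resolvent after deletion of $a$, and let $h$ be the column $a$ of $H$.
\begin{enumerate}
\item $\|\eta^{1/2}G\eta^{1/2}\|\le1$ and $\sum_b\eta_b|G_{ab}|^2=\sum_b\eta_b|G_{ba}|^2=\im G_{aa}$.
\item $-1/G_{aa}=Z_a-H_{aa}+h^*G^{(a)}h$, with $\im h^*G^{(a)}h\ge0$. The matrix $G-G^{(a)}=G_{\cdot a}G_{a\cdot}/G_{aa}$ has rank one and trace norm at most $1/\min_b\eta_b$.
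\item $\Psi$ is a continuous determination of $-\frac1\pi\arg\det(H-Z)$. Deleting an index changes it by at most $1$.
\item Let $P=ye_ae_b^T+\bar ye_be_a^T$, with $a\ne b$ and $y\in\mathbb C$. Then $\det(I+PG)\notin(-\infty,0]$ and $\Psi(H+P,Z)-\Psi(H,Z)=-\frac1\pi\Arg\det(I+PG)$.
\end{enumerate}
\end{prop}

The first three items follow from the resolvent identity, Schur's formula and interlacing. For the last one, $P$ has at most one positive and one negative eigenvalue, so interlacing puts the increment of $\Psi$ in $(-1,1)$.

\subsection{The deterministic equivalent}
Given $Z\in\cZ$, consider the following system, whose unknowns are probability measures $\pi_1,\dots,\pi_m$ on $\Cp$:
\begin{equation}\label{system}
\pi_a=\text{law of }\big[(B-Z-\diag(\xi))^{-1}\big]_{aa},\qquad
\xi_a=\sum_{b\ne a}\sum_{l=1}^{P_{ab}}X_{ab,l}^2\,g_{ab,l}.
\end{equation}
Here $P_{ab}$ is Poisson with mean $1$, $X_{ab,l}$ has law $\nu_{ab}$, $g_{ab,l}$ has law $\pi_b$, and all these variables are independent.

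\begin{theo}\label{exist}
Under (\ref{A1}), the system \eqref{system} has a unique solution for every $Z\in\cZ$. The functions $f_a(Z)=\int g\,\pi_a(dg)$ are continuous on $\cZ$, and $z\mapsto f_a(z)$ is the Stieltjes transform of a probability measure $\mu_a$ on $\R$.
\end{theo}

Let $F$ be the distribution function of $\frac1m\sum_a\mu_a$, and let $F^H$ be the empirical distribution function of the eigenvalues of $H$.

\begin{theo}\label{main}
There are absolute constants $C,\gamma>0$ such that, under (\ref{A1}) and (\ref{A2}), the following hold.
\begin{enumerate}
\item For every $z\in\Cp$, with $G=(H-z)^{-1}$,
$$
\frac1m\sum_a|\E G_{aa}-f_a(z)|\le\frac C{\im z}\Big(p+\frac\tau{\im z}\Big)^\gamma .
$$
\item For every $x\in\R$ and $\lambda>0$,
$$
F(x-\lambda)-C(p+\tau/\lambda)^\gamma\le \E F^H(x)\le F(x+\lambda)+C(p+\tau/\lambda)^\gamma .
$$
In particular, $\sup_x|\E F^H(x)-F(x)|\le Cp^\gamma$ if $\tau=0$.
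\end{enumerate}
\end{theo}

In the Gram case, let $\mu^{\rm sv}$ be the image of $\frac1N\sum_{i\le N}\mu_i$ under $x\mapsto|x|$. Its image under $x\mapsto x^2$ is the equivalent of the eigenvalue distribution of $\Sigma\Sigma^T$.

\begin{coro}\label{gram}
Let $\Sigma_n=A_n+Y_n$ be real $N\times n$ matrices, with $N/n$ bounded away from $0$ and $\infty$, $A_n$ deterministic, and the entries of $Y_n$ independent. Suppose that $\max_{i,j}\Pb(|Y_{ij}|>\delta_n)\le\delta_n$ for some $\delta_n\in(0,1)$ tending to $0$. Move the constants $\E[Y_{ij}\mid|Y_{ij}|\le\delta_n]$ from $Y_n$ to $A_n$ before forming \eqref{system}. Then, almost surely, the L\'evy distance between the empirical distribution of the $N$ singular values of $\Sigma_n$ and $\mu^{\rm sv}$ is
$$
O\big(\delta_n^{\gamma/2}+\sqrt{\log n/n}\big).
$$
Moreover $\frac1m\sum_a\varphi_a(G_{aa}-f_a(z))\to0$ almost surely, for each $z\in\Cp$ and all uniformly bounded deterministic weights $\varphi_a$.
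\end{coro}

\begin{rem}
Such a sequence $\delta_n$ exists exactly when the entries tend to zero in probability, uniformly. An example is $Y_{ij}=\sigma_{ij}x_{ij}/a_n$, with $\sigma$ bounded, the $x_{ij}$ i.i.d.\ with any fixed law, and any $a_n\to\infty$. Since $G_{ii}=z[(\Sigma\Sigma^T-z^2)^{-1}]_{ii}$ for $i\le N$, the last assertion of the corollary concerns the Stieltjes kernels of \cite{HLN06}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{gram}]
After recentering, (\ref{A2}) holds with $p=\delta_n$ and $\tau=2\delta_n$. Apply Theorem \ref{main} with $\lambda=\sqrt{\delta_n}$. Changing one row and the corresponding column of $H$ changes $F^H$ by at most $1/m$. It changes $\frac1m\sum\varphi_aG_{aa}$ by $O(1/m)$, by Proposition \ref{basic}(2). The bounded difference inequality \cite{BLM} gives the last assertion. Applied at the quantiles of order $j/m$ of $\E F^H$, it also gives
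$$
\Pb\big(\|F^H-\E F^H\|_\infty>u+1/m\big)\le4me^{-2mu^2},
$$
and we take $u=\sqrt{2\log m/m}$. Finally, for $x\ge0$ the number of singular values above $x$ is $m(1-F^H(x))$. The same relation holds for the lifts of Section \ref{lifts}, and in the limit it gives $N\mu^{\rm sv}((x,\infty))=m(1-F(x))$.
\end{proof}

\section{Proof of Theorem \ref{exist}}\label{proof1}

We treat a two-parameter version of \eqref{system}, which is needed later. Fix $Z\in\cZ$, $t\in[0,1]$, $\theta\in[0,1)$, and laws $\pi=(\pi_a)$ on the closed upper half-plane. A random \emph{configuration} $\omega=(\omega_a)_{a\le m}$ has independent coordinates, and $\omega_a$ consists of three independent parts:
\begin{itemize}
\item a \emph{mark} $\chi_a\in\{0,1\}$, equal to $1$ with probability $\theta$;
\item a Poisson process of \emph{edges} $(b,y)$, $b>a$, with intensity $t\nu_{ab}(dy)$;
\item a Poisson process of \emph{leads} $(b,y,g)$ with intensity $(1-t)\nu_{ab}(dy)\pi_b(dg)$.
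\end{itemize}
The \emph{value} of a lead is $\zeta=y^2g$, and $\xi_a$ is the sum of the values of the leads at $a$. Let $X^t$ be the symmetric matrix whose entry $(a,b)$ is the sum of the weights $y$ of the edges between $a$ and $b$. Put
$$
G(\omega)=(B+X^t-Z-\diag(\xi))^{-1},\quad\text{the indices with $\chi_a=1$ being deleted.}
$$
Let $(\mathcal T\pi)_a$ be the law of $G_{aa}(\omega)$. For $t=\theta=0$, the equation $\mathcal T\pi=\pi$ is \eqref{system}.

\subsection{The tree operator}
A \emph{block} is a copy of $\{1,\dots,m\}$ with its own marks and its own matrix $B+X^t$. Start from a root block. Give each vertex $a$ of each block a Poisson process of points $(b,y)$ with intensity $(1-t)\nu_{ab}(dy)$. For each point, create a new independent block and join its vertex $b$ to $a$ with weight $y$. Then remove the vertices with mark $1$. This defines a symmetric operator $T$ on finitely supported vectors.

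The operator $T$ is almost surely essentially self-adjoint. Indeed, call a block \emph{heavy} if the weights towards its children satisfy $\sum|y|>K$. For $K$ large, $\E[\text{number of children};\text{ heavy}]<1$, so the clusters of heavy blocks are finite. The \emph{level} of a block is the number of its strict ancestors that are not heavy. Each level is finite, and the projections $P_j$ on the levels satisfy $\|P_{j+1}TP_j\|\le K$. If $T^*\psi=\pm i\psi$, taking imaginary parts gives
$$
\sum_{l\le j}\|P_l\psi\|^2\le K\|P_j\psi\|\,\|P_{j+1}\psi\|\longrightarrow0 ,
$$
so that $\psi=0$.

Consequently, for a vertex $a$ of the root with mark $0$ and for $\varepsilon>0$, there is a finitely supported $\varphi$ with $\|(T-Z)\varphi-e_a\|\le\varepsilon$. Let $T'$ be self-adjoint and $Z'$ be bounded and diagonal, with $\im Z'\ge\min\eta$. If $T'-Z'$ and $T-Z$ have the same columns on the support of $\varphi$, then
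\begin{equation}\label{local}
\|(T'-Z')^{-1}e_a-\varphi\|\le\varepsilon/\min\eta .
\end{equation}

\subsection{Proof of the uniqueness and existence of the solution}
By Schur's formula, $(\mathcal T^R\pi)_a$ is the law of a root entry of the resolvent of the first $R$ generations of the tree, with $Z$ increased by leads on the last generation. By \eqref{local} it converges, for every $\pi$, to the law of $[(T-Z)^{-1}]_{aa}$. Hence there is at most one fixed point. The limit is a fixed point because $\mathcal T$ is weakly continuous. The same argument shows that the whole root block of $(T-Z)^{-1}$ is distributed as $G(\omega)$.

For $t=\theta=0$ we get $f_a(Z)=\E[(T-Z)^{-1}]_{aa}$. This function is continuous, and $\mu_a$ is the mean spectral measure of $T$ at $e_a$. Theorem \ref{exist} is proved. From now on, configurations are always built from the fixed point.

\subsection{Finite lifts}\label{lifts}
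Take $k$ independent blocks. For $a<b$ and $i,j\le k$, join the vertex $a$ of block $i$ to the vertex $b$ of block $j$ by a Poisson process of edges with intensity $(1-t)\nu_{ab}/k$. Remove the vertices with mark $1$, and call $H_k$ the resulting matrix.

Let $k\to\infty$, everything else being fixed. The blocks form an Erd\H{o}s--R\'enyi multigraph of bounded mean degree. Thus the neighborhoods of any fixed radius of blocks $1$ and $2$ converge in total variation to those of two disjoint independent trees. By \eqref{local}, the restriction of $(H_k-Z)^{-1}$ to these two blocks converges in law to $G(\omega)\oplus G(\omega')$, where $\omega'$ is an independent copy of $\omega$.

Apply this with $\re Z+z\eta$ in place of $Z$, for all $z\in\Cp$. It shows that the mean spectral measure of $\eta^{-1/2}(H_k-\re Z)\eta^{-1/2}$ converges weakly, without loss of mass. Therefore the limit
$$
\Phi_{t,\theta}(Z)=\lim_{k\to\infty}\frac1{km}\E\Psi(H_k,Z)
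$$
exists. We write $\Phi=\Phi_{0,0}$ and $\Phi^H(Z)=\frac1m\E\Psi(H,Z)$. We have
\begin{equation}\label{ends}
|\Phi_{t,\theta}-\Phi_{t,0}|\le\theta,\qquad\Phi_{1,0}=\Phi^{B+X^1},\qquad
\Phi(x+is)=\frac1\pi\int\arccot\frac{u-x}s\,dF(u).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{prooftheo2}

We compare $\Phi^H$ with $\Phi$ by moving $t$ from $0$ to $1$. The derivative in $t$ is an integral of the quantities
\begin{equation}\label{defE}
\cE_{ab}(y)=\E\Arg\big((1+yG_{ab})^2-y^2G_{aa}G_{bb}\big)-\E\Arg\big(1-y^2G_{aa}G'_{bb}\big),
\end{equation}
where $G=G(\omega)$ and $G'=G(\omega')$ are independent. There are four steps.
\begin{enumerate}
\item We bound cross-ratios of resolvent entries by a rank. We also show how to pass from independent to dependent points in such bounds.
\item We deduce that $\cE_{ab}(y)$ is small for a typical large entry $y$, whatever its size.
\item We carry out the interpolation under a bound on the rows of $X$.
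\item We remove this bound by a diagonal rescaling.
\end{enumerate}

In Steps 1 and 2, two numbers $\theta,\delta\in(0,1)$ are given. A number is \emph{moderate} if its modulus is at most $C\theta^{-C}$, and \emph{negligible} if its modulus is at most $C\theta^{-C}\delta^\gamma$. The symbols $\mdr$ and $\ngl$ stand for such numbers. A random variable $\zeta$ is negligible if $\E\min(|\zeta|,1)$ is. A number bounded by $\mdr\cdot h+h^{-C}\ngl$ for all $h\in(0,1)$ is negligible, as one sees by taking for $h$ a small power of $\delta$.

\subsection{Step 1: cross-ratios}
For points of $\Cp$, define
$$
\sh(w,w')=\frac{|w-w'|}{\sqrt{\im w\im w'}},\qquad \ch(w,v)=\frac{|w-\bar v|}{\sqrt{\im w\im v}},
$$
$$
\rho(w,w';v)=\frac{\sh(w,w')^2}{\ch(w,v)^2+\ch(w',v)^2},\qquad \phi_c(w)=\frac{w-c}{w-\bar c},
$$
\begin{equation}\label{dc}
d_c(w,v)=|1-\phi_c(w)\overline{\phi_c(v)}|=\frac{2\im c\,|w-\bar v|}{|w-\bar c|\,|v-\bar c|}=\frac{2\ch(w,v)}{\ch(w,c)\ch(v,c)}\le2 .
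\end{equation}
The quantities $\sh$, $\ch$, $\rho$ and $d$ are unchanged when the involution $J_y(w)=y^2/\bar w$ is applied to all the points. Replacing $w$ by $w'$ changes $d_c(w,v)$ by at most $|\phi_c(w)-\phi_c(w')|\le d_c(w,w')$, so $d_c$ satisfies the triangle inequality. For a finite set $\cC$ we put $d_\cC=\max_{c\in\cC}d_c$, with $d_\emptyset=0$.

With principal logarithms, let
$$
\Gamma(w,w';v,v')=\log(w-\bar v)-\log(w'-\bar v)-\log(w-\bar v')+\log(w'-\bar v').
$$
A direct computation gives, for every $c\in\Cp$,
\begin{equation}\label{cr}
|1-e^{-\Gamma}|=\frac{|w-w'|\,|v-v'|}{|w-\bar v|\,|w'-\bar v'|}
=\frac{|\phi_c(w)-\phi_c(w')|\,|\phi_c(v)-\phi_c(v')|}{d_c(w,v)\,d_c(w',v')}.
\end{equation}
Put $\hat w=\re w+\mathsf c\im w$, with an independent standard Cauchy variable $\mathsf c$ for each point. Then
\begin{equation}\label{cauchy}
\Arg(w-\bar v)=\pi\Pb(\hat w<\hat v),\qquad\Arg w=\pi\Pb(\hat w<0).
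\end{equation}
The alternating sum of the four indicators lies in $\{-1,0,1\}$, so $|\im\Gamma|\le\pi$. Hence, for either sign, $|\Gamma|\le2|1-e^{\pm\Gamma}|$ whenever $|1-e^{\pm\Gamma}|\le1/2$.

For a configuration $\omega$, let $w_a(\omega)\in\Cp$ be the value of $-1/G_{aa}$ when $\chi_a$ is set to $0$. Adding a lead of value $\zeta$ at $a$ adds $\zeta$ to $w_a$. Let $\Ham(\omega,\omega')$ be the number of $a$ such that $\omega_a\ne\omega'_a$.

\begin{lemma}\label{rank}
Let $\omega,\omega'$ be two configurations. Let $\mathcal L$ be a set of leads common to both, with values $\zeta_\ell\in\Cp$, located at vertices $a_\ell$ whose mark is $0$ in both. Then
$$
\sum_{\ell\in\mathcal L}\min\big\{\rho\big(w_{a_\ell}(\omega-\ell),w_{a_\ell}(\omega'-\ell);-\bar\zeta_\ell\big),1\big\}\le6\Ham(\omega,\omega').
$$
\end{lemma}

\begin{proof}
Let $R_{\ell\ell'}=(G(\omega)-G(\omega'))_{a_\ell a_{\ell'}}\sqrt{\im\zeta_{\ell'}}$. By Proposition \ref{basic}(2), $\rank R\le2\Ham(\omega,\omega')$. Fix $\ell$, write $\zeta=\zeta_\ell$, and let $w,w'$ be the two points in the corresponding term. Since $G_{a_\ell a_\ell}(\omega)=-1/(w+\zeta)$, Proposition \ref{basic}(1) gives
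$$
\sum_{\ell'\ne\ell}|G_{a_\ell a_{\ell'}}(\omega)|^2\im\zeta_{\ell'}\le\frac{\im w}{|w+\zeta|^2},
$$
and likewise for $\omega'$. Also $|R_{\ell\ell}|^2=|w-w'|^2\im\zeta\,|w+\zeta|^{-2}|w'+\zeta|^{-2}$. With $\rho=\rho(w,w';-\bar\zeta)$ and the convention $0/0=0$, we obtain
$$
\frac{|R_{\ell\ell}|^2}{\sum_{\ell'}|R_{\ell\ell'}|^2}\ge\frac\rho{\rho+2}\ge\frac{\min(\rho,1)}3 .
$$
The left side is at most the diagonal entry $\ell$ of the orthogonal projection on the row space of $R$. Its sum over $\ell$ is therefore at most $\rank R$, a classical bound of Fan and Hoffman \cite{FH}.
\end{proof}

\begin{lemma}\label{four}
If $\rho(w,w';v)$, $\rho(w,w';v')$, $\rho(v,v';w)$ and $\rho(v,v';w')$ are at most $h\le1/4$, then $|\Gamma(w,w';v,v')|\le4h$.
\end{lemma}

\begin{proof}
Let $s=\sh(w,w')/\sqrt{2h}$ and $s'=\sh(v,v')/\sqrt{2h}$. By symmetry assume $s\ge s'$. Form the $2\times2$ array of the values of $\ch$, with rows $w,w'$ and columns $v,v'$. Each column has an entry at least $s$, and each row has an entry at least $s'$. If the two entries at least $s$ lie in different rows, they form a diagonal. Otherwise one of them forms a diagonal with the large entry of the other row. In both cases some diagonal has product at least $ss'$. By \eqref{cr}, $|1-e^{\pm\Gamma}|\le2h$ for one choice of sign.
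\end{proof}

\begin{lemma}\label{net}
Let $\mu$ be a probability measure on $\Cp$ and $h\in(0,1)$. There is a set $\cC$ of at most $4/h^2$ points such that $\mu\{v:d_\cC(w,v)\le1/4\}<h$ for every $w$. We call it an \emph{$h$-net} of $\mu$.
\end{lemma}

\begin{proof}
Every probability measure $\mu'$ on $\Cp$ has a conformal barycenter \cite{DE}, that is, a point $c$ with $\int\phi_c\,d\mu'=0$. Indeed, in the disc model the map $c\mapsto\int\frac{u-c}{1-\bar cu}\mu'(du)$ is continuous on the closed disc and equals $-c$ on the circle, so it vanishes inside. For such a point, $\iint d_c\,d\mu'd\mu'\ge1$.

Start from $\cC=\emptyset$. If a ball $E=\{d_\cC(w,\cdot)\le1/4\}$ has mass at least $h$, add to $\cC$ the barycenter of $\mu(\cdot\mid E)$. Before this, $d_\cC\le1/2$ on $E\times E$. So $\iint d_\cC\,d\mu\,d\mu$ increases by at least $h^2/2$. As it never exceeds $2$, the procedure stops after at most $4/h^2$ steps.
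\end{proof}

A \emph{disc} is a set $\{w:\alpha_0+\alpha_1\re w+\alpha_2\im w+\alpha_3|w|^2>0\}$ with real $\alpha_i$. The maps $J_y$ preserve discs, and $k$ discs generate a partition with $O(k^2)$ parts. Given $\cC$ and $h$, pull back a square grid by each $\phi_c$, $c\in\cC$. We get $O(|\cC|/h)$ discs such that every $\phi_c$ varies by at most $h$ on each part of the partition they generate. These parts are the \emph{$h$-cells}.

Put $d_0=1/64$. For random points of $\Cp$ on a common probability space, we say that:
\begin{itemize}
\item $(w_1,w_2)$ and $(v_1,v_2)$ are \emph{unlinked} if $\Gamma(w_1,w_2;v_1',v_2')$ is negligible, where $(v_1',v_2')$ is an independent copy of $(v_1,v_2)$;
\item $w$ and $v$ are \emph{almost independent} if
$$|\Pb(w\in E,v\in E')-\Pb(w\in E)\Pb(v\in E')|\le k\cdot\ngl$$
whenever $E$ and $E'$ are Boolean combinations of $k$ discs;
\item $w$ and $v$ are \emph{separated} if, for each $h\in(0,1)$, some deterministic set $\cC$ of at most $Ch^{-C}$ points satisfies $\Pb(d_\cC(w,v)\le d_0)\le\mdr\cdot h+h^{-C}\ngl$.
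\end{itemize}

\begin{lemma}\label{sep}
\begin{enumerate}
\item Almost independent points are separated.
\item Let $(w,w^+)$ and $(v,v^+)$ be unlinked. Suppose that $w^+$ and $v$ are almost independent, and that $w$ and $v^+$ are almost independent. If $\cC$ is an $h^3$-net of the law of $w$ or of the law of $v$, then
$$
\Pb(d_\cC(w,v)\le d_0)\le3h+h^{-C}\ngl .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let $\cC$ be an $h^3$-net of the law of $w$. Let $[u]$ be a fixed representative of the $(d_0/2)$-cell of $u$. If two points are almost independent, the joint law of their representatives is within $h^{-C}\ngl$ of the product law in total variation. Item (1) follows from this and from the definition of a net.

We prove (2). By \eqref{cr}, for each $c$ the product $\E|\phi_c(w)-\phi_c(w^+)|\cdot\E|\phi_c(v)-\phi_c(v^+)|$ is negligible. So $\cC=\cC_1\cup\cC_2$, where the first factor is negligible on $\cC_1$ and the second one on $\cC_2$. Write $d_i=d_{\cC_i}$. On the event $d_\cC(w,v)\le d_0$, outside a set of probability $h^{-C}\ngl$, we have
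$$
d_1([w^+],[v])\le3d_0,\qquad d_2([w],[v^+])\le3d_0 .
$$
Define
$$
E_1=\{u:\Pb(d_1([w^+],u)\le3d_0)\ge h\},\qquad E_2=\{u:\Pb(d_2(u,[v^+])\le3d_0)\ge h\}.
$$
By almost independence, at a further cost $2h+h^{-C}\ngl$ we may assume that $[v]\in E_1$ and $[w]\in E_2$.

A maximal family of disjoint $d_1$-balls of radius $3d_0$ centered in $E_1$ has at most $1/h$ members, and the balls of radius $6d_0$ with the same centers cover $E_1$. The same holds for $E_2$ and $d_2$. Thus $w$ lies in one of at most $h^{-2}$ deterministic sets, each the intersection of a $d_1$-ball and a $d_2$-ball of radius $8d_0$. Such a set has $d_\cC$-diameter at most $16d_0=1/4$. It therefore contains $w$ with probability less than $h^3$.
\end{proof}

\begin{lemma}\label{transfer}
Let $(w_1,w_2)$ and $(v_1,v_2)$ be unlinked.
\begin{enumerate}
\item If $w_i$ and $v_j$ are separated for all $i,j$, then $\Gamma(w_1,w_2;v_1,v_2)$ is negligible.
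\item If $w_1$ and $v_1$ are separated, then $\min(|w_1-w_2|,|v_1-v_2|)/|w_1-\bar v_1|$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $h\le d_0/4$ and let $\cC$ be the union of the four separating sets. The \emph{pattern} of $(w_1,w_2,v_1,v_2)$ is the list of the $h$-cells of its points. There are $L\le Ch^{-C}$ patterns. Discard those of probability less than $h/L$, at a total cost $h$. Take two more copies of the quadruple, marked $'$ and $''$, such that the three copies have the same pattern and are conditionally independent given it. Then
\begin{multline*}
\Gamma(w_1,w_2;v_1,v_2)=\Gamma(w_1,w_2;v_1'',v_2'')+\Gamma(w_1',w_2';v_1,v_2)-\Gamma(w_1',w_2';v_1'',v_2'')\\
+\sum_{i,j}(-1)^{i+j}\,\Gamma(w_i,w_i';v_j,v_j'').
\end{multline*}
On the retained patterns, any two of the copies have a density at most $L/h$ with respect to the product law. So each of the first three terms contributes $h^{-C}\ngl$ to $\E\min(|\Gamma|,1)$. If $d_\cC(w_i,v_j)>d_0$ for all $i,j$, the last sum is $O(h^2)$ by \eqref{cr}. Hence $\E\min(|\Gamma|,1)\le\mdr\cdot h+h^{-C}\ngl$.

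(2) Fix $h$ and a point $c$ of the separating set. Let $\mathcal B$ be the event that the ratio is at least $h$, that $d_c(w_1,v_1)>d_0$, and that $|v_1-\bar c|\le|w_1-\bar c|$. By symmetry and a union bound, it suffices to prove $\Pb(\mathcal B)\le h^{-C}\ngl$. On $\mathcal B$ we have $|w_1-\bar v_1|\le2|w_1-\bar c|$, and \eqref{dc} gives
$$
|w_1-\bar v_1|\ge|w_1-\bar c|/128,\qquad|v_1-\bar c|\le256\im c .
$$
Take an independent copy of the quadruple, marked $'$. With probability at least $\Pb(\mathcal B)^2/2$, both copies are in $\mathcal B$ and $|w_1-\bar c|\le|w_1'-\bar c|$. In that case $|w_1-\bar v_1'|\le257|w_1-\bar c|$. Hence $|w_1-w_2|$ and $|v_1'-v_2'|$ are both at least $x|w_1-\bar v_1'|$, with $x=h/(128\cdot257)$. By \eqref{cr} and the triangle inequality,
$$
|1-e^{-\Gamma(w_1,w_2;v_1',v_2')}|\ge x^2/(1+2x).
$$
Since the pairs are unlinked, this has probability at most $h^{-C}\ngl$.
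\end{proof}

\subsection{Step 2: the large entries}
Fix $y_0>0$. Let $\nu'_{ab}$ be the restriction of $\nu_{ab}$ to $\{|y|>y_0\}$, let $q_{ab}$ be its mass, and put $q_a=\sum_bq_{ab}$. Let $\sM$ be the measure $\frac1m\nu'_{ab}(dy)$ on the triples $(a,b,y)$. It is symmetric in $a$ and $b$.

\begin{prop}\label{large}
Suppose that $\theta\le1/2$, $t\le1-\theta$, $q_{ab}\le\delta$ and $q_a\le1/\theta$ for all $a,b$. Then $\int|\cE_{ab}(y)|\,d\sM\le4\pi\theta+\ngl$.
\end{prop}

The triples with $\min(q_a,q_b)<\theta$ have mass at most $2\theta$, and $|\cE|\le2\pi$. We ignore them from now on. A property holds for \emph{most} triples if it fails on a set of negligible mass. By Markov's inequality, a nonnegative function with negligible integral is negligible for most triples. We use three standard results.
\begin{itemize}
\item \emph{Mecke's formula} \cite{LP}. If $\Pi$ is a Poisson process with intensity $\Lambda$, then $\E\sum_{\ell\in\Pi}f(\ell,\Pi-\ell)=\int\E f(\ell,\Pi)\Lambda(d\ell)$ for $f\ge0$.
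\item \emph{Marton's inequality} \cite{Mar,BLM}. If $P$ is a product of $m$ probability measures on Polish spaces and $P(E)>0$, then $P$ and $P(\cdot\mid E)$ have a coupling with mean Hamming distance at most $\sqrt{(m/2)\log(1/P(E))}$.
\item \emph{Dudley's covering bound} \cite{Dud}. Consider the sets $\{f>0\}$, with $f$ in a real vector space of functions of fixed finite dimension. For every probability measure and every $h\in(0,1)$, some subfamily of at most $Ch^{-C}$ sets approximates each of them up to a symmetric difference of measure $h$.
\end{itemize}

A lead $(b,y,g)$ is \emph{large} if $|y|>y_0$ and $g\ne0$. By the fixed point equation, the large leads at $a$ have intensity $\theta'\nu'_{ab}(dy)$ in $(b,y)$, where $\theta'=(1-t)(1-\theta)\ge\theta/2$. Given $(b,y)$, the point $-\bar\zeta$ is distributed as $J_yw_b(\omega)$. Let $\Lambda_a$ be the law of the value of one large lead at $a$.

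\subsubsection*{Construction of a coupling}
Let $\kappa=\delta^{\gamma_0}$, where the absolute constant $\gamma_0$ is so small that all the quantities $\delta\kappa^{-C}$ below are at most $\kappa$. We may assume $\kappa\le1/2$.

For each $b$, choose $C\kappa^{-C}$ discs which approximate all discs within $\kappa$ for the law of $w_b$. Let $Q_b(\omega)$ record $\chi_b$ and which of these discs contain $w_b(\omega)$. It takes at most $L=C\kappa^{-C}$ values. Let $\Pi_b$ be the conditional expectation given $Q_b$, a projection of rank at most $L$ on the square integrable functions of $\omega$. For $S\subset\{1,\dots,m\}$, put
$$
R_a=\sum_bq_{ab}\big(1-\kappa^{-8}1_{b\in S}\big)\Pi_b .
$$
If $S$ contains each index independently with probability $\kappa^8$, the mean of $\|R_a\|_{\rm HS}^2$ is at most $\delta\theta^{-1}L\kappa^{-8}$. So we can fix a set $S$ with $|S|\le3\kappa^8m$ for which $\frac1m\sum_a\|R_a\|_{\rm HS}^2$ is negligible.

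Let $Q=(Q_b(\omega))_{b\in S}$. Apply Marton's inequality to each value of $Q$. We obtain a configuration $\tilde\omega$, distributed as $\omega$ and independent of $Q$, such that
$$
\E\Ham(\omega,\tilde\omega)\le\sqrt{m|S|\log L/2}\le C\kappa^3m .
$$

Next let $\mathcal N$ be the following random operation, independent of $(\omega,\tilde\omega)$. It resamples each mark with probability $\kappa$, removes each large lead with probability $\kappa$, and adds fresh large leads with $\kappa$ times their intensity. Using the same randomness twice, put
$$
\omega^*=\mathcal N\omega,\qquad\omega^+=\mathcal N\tilde\omega .
$$
Both have the law of $\omega$, and $\omega^+$ is independent of $Q$. Moreover
\begin{equation}\label{ham}
\E\Ham(\omega,\omega^*)\le3\kappa m/\theta,\qquad\E\Ham(\omega^+,\omega^*)\le C\kappa^3m .
\end{equation}

Finally, $\omega^{[b]}$ denotes any of three modifications of $\omega$: set $\chi_b=1$; set $\chi_b=0$; or set $\chi_b=0$ and add one independent large lead at $b$. Given a triple $(a,b,y)$, a random pair $(u,u')$ is \emph{short at $a$} if $\rho(u,u';J_yw_b(\omega'))$ is negligible, where $\omega'$ is an independent configuration.

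\begin{lemma}\label{coupling}
For most triples $(a,b,y)$, the following statements hold, and so do those with $a$ and $b$ exchanged.
\begin{enumerate}
\item Each of $w_a(\omega)$, $w_a(\omega^+)$ and $w_a(\omega^{[b]})$ forms with $w_a(\omega^*)$ a pair which is short at $a$.
\item The law of $(Q_a(\omega^+),Q_b(\omega))$ is at negligible total variation distance from the product of its marginals, and $\Pb(\chi_a^+\ne\chi_a)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{rank} to $(\omega,\omega^*)$ and to the large leads kept by $\mathcal N$, at vertices whose mark is $0$ and is not resampled. This condition on the mark of $a$ is independent of $(w_a(\omega),w_a(\omega^*))$. The kept leads form a Poisson process independent of the rest of the pair. Mecke's formula gives
$$
(1-\kappa)^2(1-\theta)\theta'\int\E\min\{\rho(w_a(\omega),w_a(\omega^*);J_yw_b(\omega')),1\}\,d\sM\le18\kappa/\theta .
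$$
For $(\omega^+,\omega^*)$, use instead the fresh leads, at vertices whose mark is resampled to $0$. The factor on the left becomes $\kappa^2(1-\theta)\theta'$, and the right side becomes $C\kappa^3$. This proves (1) for the first two pairs.

The law of $(\omega^{[b]},\omega^*)$ has a density $f_b$ with respect to that of $(\omega,\omega^*)$, and $f_b$ depends only on the coordinate $b$. Fixing the mark contributes a factor at most $1/(\kappa\theta)$. Adding a lead contributes the number of leads removed at $b$, divided by its mean $\kappa\theta'q_b$. Hence $\E f_b^2\le\mdr\cdot\kappa^{-2}$. The variables $f_b-1$ are orthogonal, so Bessel's inequality gives, for every event $E$,
\begin{equation}\label{bessel}
\sum_bq_{ab}|\E(f_b-1)1_E|^2\le\mdr\cdot\delta\kappa^{-2}.
\end{equation}
The sets $\{(u,u'):\rho(u,u';v)>s\}$, for $v\in\Cp$ and $s>0$, are defined by cubic polynomials on $\R^4$. For each $a$, approximate them within $\kappa^4$, for the law of $(w_a(\omega),w_a(\omega^*))$, by $C\kappa^{-C}$ sets. Under the density $f_b$ the approximation error is at most $\|f_b\|_2\kappa^2$, which is negligible. Apply \eqref{bessel} to the approximating sets. For most triples, replacing $\omega$ by $\omega^{[b]}$ thus changes the probability of $\{\rho>s\}$ by a negligible amount, uniformly in $v$ and $s$. Integration over $v$ and $s\in(0,1)$ completes the proof of (1).

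For (2), let $\varphi_j=\Pb(Q_a(\omega^+)=j\mid\omega)-\Pb(Q_a=j)$. Since $\omega^+$ is independent of $Q$, we have $\Pi_b\varphi_j=0$ for $b\in S$. Hence
$$
\sum_bq_{ab}\|\Pi_b\varphi_j\|_2^2=\langle\varphi_j,R_a\varphi_j\rangle\le\|R_a\|_{\rm HS}.
$$
The total variation distance in question is at most $\sum_j\|\Pi_b\varphi_j\|_2$. Its integral for $\sM$ is therefore at most $\mdr\cdot L(\delta L\kappa^{-8})^{1/4}$, which is negligible. The last assertion follows from \eqref{ham}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Fix a triple as in Lemma \ref{coupling}. The law of $\omega^{[b]}$ has a density with moderate second moment with respect to the law of $\omega$. By the Cauchy--Schwarz inequality, the independent configuration in the definition of shortness may therefore be replaced by any of its modifications at $a$ or at $b$.

Take a short pair at $a$ from Lemma \ref{coupling}(1), and the image under $J_y$ of such a pair at $b$. By Lemma \ref{four} and the invariance of $\rho$, they are unlinked. Since $\Gamma(u,u'';\cdot)=\Gamma(u,u';\cdot)+\Gamma(u',u'';\cdot)$, and likewise in the second pair, we obtain:
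\begin{equation}\label{unl}
\begin{array}{l}
\text{any pair among the points $w_a(\omega)$, $w_a(\omega^+)$, $w_a(\omega^{[b]})$ is unlinked}\\
\text{with any pair among $J_yw_b(\omega)$, $J_yw_b(\omega^+)$, $J_yw_b(\omega^{[a]})$.}
\end{array}
\end{equation}
Put $w=w_a(\omega)$ and $v=J_yw_b(\omega)$, and define $w^+,v^+$ from $\omega^+$ in the same way. By Lemma \ref{coupling}(2) and the choice of the $Q$'s, the points $w^+$ and $v$ are almost independent, and so are $w$ and $v^+$. By Lemma \ref{sep}, each of $w,w^+$ is separated from each of $v,v^+$; for $(w^+,v^+)$ we use that it has the law of $(w,v)$.

Set $\chi_a=\chi_b=0$, and let $-W$ be the inverse of the restriction of $G$ to $\{a,b\}$. Put
$$
w_1=W_{aa}-\frac{W_{ab}^2}{W_{bb}},\qquad v_1=J_yW_{bb},\qquad r=\frac{yW_{ab}}{W_{bb}} .
$$
By Schur's formula, $w_1$ is the value of $w_a$ when $\chi_b=0$, and $W_{bb}$ is the value of $w_b$ when $\chi_a=1$. So $(w_1,v_1)$ has the law of $(w,v)$ given the event $I=\{\chi_a=1,\chi_b=0\}$, whose probability is at least $\theta/2$. In particular $w_1$ and $v_1$ are separated. Let $\Delta(w,v)=\Arg(w-\bar v)-\Arg w$, and let $v'$ be an independent copy of $v$. Both arguments in \eqref{defE} vanish if $a$ or $b$ is deleted, so
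\begin{equation}\label{E2}
\frac{\cE_{ab}(y)}{(1-\theta)^2}=\E\Arg\frac{w_1-\bar v_1+2r}{w_1}-\E\Delta(w,v').
\end{equation}

\emph{The diagonal part.} By \eqref{unl} and Lemma \ref{transfer}(1), the bounded variable
$$
\im\Gamma(w,w^+;v,v^+)=\Delta(w,v)+\Delta(w^+,v^+)-\Delta(w^+,v)-\Delta(w,v^+)
$$
is negligible. Integrate it over $I$. In each term, at negligible cost, read $\chi_a$ in the configuration that defines the first point and $\chi_b$ in the one that defines the second. The first two terms then both equal $\Pb(I)\,\E\Delta(w_1,v_1)$.

The third term is $\Pb(I)\,\E\Delta(w,v')+\ngl$. To see this, use \eqref{cauchy} and fix the Cauchy variables. Cut $\R$ into $O(1/h)$ intervals, each of which is a point or has probability at most $h$ for $\hat w$. Then $1_{\hat w<\hat v}$ lies between two sums of indicators of products of these intervals, whose means under the product law differ by at most $h$. The preimage of an interval is a Boolean combination of two half-planes. So Lemma \ref{coupling}(2) applies to each product, and to $1_{\hat w<0}$. Since $w_a$ is independent of $\chi_a$ and $w_b$ of $\chi_b$, the error is $Ch+h^{-C}\ngl$. The fourth term is treated in the same way. We conclude that
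\begin{equation}\label{diagpart}
\E\Delta(w_1,v_1)-\E\Delta(w,v')\quad\text{is negligible.}
\end{equation}

\emph{The off-diagonal part.} Let $\alpha\sim\Lambda_a$ and $\beta\sim\Lambda_b$ be independent of each other and of $\omega$. Let $w_2$ be the value of $w_a$ when $\chi_b=0$ and a lead of value $\beta$ is added at $b$. Let $v_2$ be the value of $J_yw_b$ when $\chi_a=0$ and a lead of value $\alpha$ is added at $a$. These leads are added to $W_{bb}$ and $W_{aa}$ respectively, which gives
\begin{equation}\label{moves}
|w_2-w_1|=\frac{|r|^2}{|\bar v_1+y^2/\beta|},\qquad|v_2-v_1|=\frac{|r|^2}{|w_1+\alpha|}.
\end{equation}
By \eqref{unl} and Lemma \ref{transfer}(2), the smaller of these two numbers, divided by $|w_1-\bar v_1|$, is negligible. It remains to bound the denominators.

Fix $h$. For each vertex $a$, let $\cC_a$ be an $h^3$-net of the law of $w_a$. Consider the functions $\psi(\zeta)=|\zeta+c|$ and $\psi(\zeta)=|1/\zeta+1/c|$ for $c\in\cC_a$; there are at most $8h^{-6}$ of them. Call $\zeta$ \emph{low at $a$} if $\Lambda_a\{\psi\le\psi(\zeta)\}<h^7$ for one of these functions. The low values have $\Lambda_a$-measure at most $8h$. Now $\Lambda_a$ is the average over $(b,y)$ of the law of $-\bar v$, and $\Lambda_b$ is the average over $(a,y)$ of the law of $-y^2/w$. Together with Lemma \ref{sep}(2), this shows that the following conditions hold outside an event whose probability has $\sM$-integral at most $\mdr\cdot h+h^{-C}\ngl$:
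\begin{itemize}
\item $-\bar v_1$ is not low at $a$, and $-y^2/w_1$ is not low at $b$;
\item $d_c(w_1,v_1)>d_0$ for some $c\in\cC_a$, and $d_{c'}(w_1,v_1)>d_0$ for some $c'\in J_y\cC_b$.
\end{itemize}
Given such an $\omega$, with probability at least $h^{14}$ over $(\alpha,\beta)$ we have
$$
|\alpha+c|\le|v_1-\bar c|,\qquad|y^2/\beta+\bar c'|\le|w_1-\bar c'| .
$$
Since $d_c(w_1,-\bar\alpha)\le2$ and $d_{c'}(-y^2/\beta,v_1)\le2$, formula \eqref{dc} then bounds both denominators in \eqref{moves} by $128|w_1-\bar v_1|$. Therefore
$$
\int\E\min\Big\{\frac{|r|^2}{|w_1-\bar v_1|^2},1\Big\}\,d\sM\le\mdr\cdot h+h^{-C}\ngl ,
$$
and $|r|/|w_1-\bar v_1|$ is negligible for most triples.

By Proposition \ref{basic}(4) with the weight $ye^{i\varphi}$, the number $(w_1-\bar v_1+2r\cos\varphi)/w_1$ avoids $(-\infty,0]$ for all real $\varphi$. So the first argument in \eqref{E2} differs from $\Delta(w_1,v_1)$ by at most $C\min\{|r|/|w_1-\bar v_1|,1\}$. With \eqref{diagpart}, this proves Proposition \ref{large}.
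\end{proof}

\subsection{Step 3: interpolation under a bound on the rows}

\begin{prop}\label{rows}
Let $Z\in\cZ$, $D\ge1$ and $\delta\ge p+\tau/\min\eta$. Suppose that $\sum_b\E\min\{X_{ab}^2/(\eta_a\eta_b),1\}\le D$ for all $a$. Then $|\Phi^H(Z)-\Phi(Z)|\le CD^C\delta^\gamma$.
\end{prop}

\begin{proof}
Multiplying $B$, $X$ and $Z$ on both sides by $\eta^{-1/2}$ changes neither $\Phi^H$ nor $\Phi$. So we assume that $\eta=I$ and $p,\tau\le\delta$, with $\delta>0$ small. Put $s_{ab}=\E\min(X_{ab}^2,1)\le2\delta$. Since $U_{ab}$ is centered, the Cauchy--Schwarz inequality gives
\begin{equation}\label{means}
\Big|\int_{|y|\le u}y\,\nu_{ab}(dy)\Big|\le\sqrt{\delta s_{ab}},\qquad\delta\le u\le1 .
\end{equation}

We first replace the entries of $X$ by those of $X^1$, one at a time. As a function $f$ of the entry $(a,b)$, $\Psi$ has oscillation and first four derivatives bounded by $C$. Let $Kf(x)=\E f(x+X_{ab})-f(x)$. Taylor's formula and \eqref{means}, used twice, give $\|K^2f\|_\infty\le C\delta s_{ab}$. The replacement costs at most $\|(e^K-1-K)f\|_\infty\le\frac12\|K^2f\|_\infty$. Hence
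\begin{equation}\label{poisson}
|\Phi^H-\Phi_{1,0}|\le CD\delta .
\end{equation}

Let $\delta\le\varepsilon\le1/10$, $y_0=\varepsilon$ and $\theta=\varepsilon^3/D$. The derivative of the mean of a bounded Poisson functional, with respect to a finite intensity, is the mean effect of adding one point \cite{LP}. Apply this to $\Psi(H_k,Z)$, use Proposition \ref{basic}(4), and let $k\to\infty$. The limiting determinants avoid $(-\infty,0]$, so Section \ref{lifts} and bounded convergence give
\begin{equation}\label{interp}
\Phi_{1,\theta}-\Phi_{0,\theta}=-\frac1{2\pi m}\int_0^1\sum_{a,b}\int\cE_{ab}(y)\,\nu_{ab}(dy)\,dt .
\end{equation}

Consider first $|y|>\varepsilon$. We have $q_{ab}\le\delta$ and $q_a\le D/\varepsilon^2=\varepsilon/\theta$. The times $t>1-\theta$ contribute at most $\varepsilon$. By Proposition \ref{large}, the other times contribute at most $2\theta+C\theta^{-C}\delta^\gamma$.

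For $|y|\le\varepsilon$, write $g=(G_{aa}(\omega))_a$. As $\|G\|\le1$,
$$
\cE_{ab}(y)=\im\Big(2y\,\E G_{ab}-y^2\,\E G_{ab}^2-y^2\,\E\big[g_a(g_b-\E g_b)\big]\Big)+O(|y|^3).
$$
The remainder contributes at most $CD\varepsilon$ to \eqref{interp}. Since $\sum_{a,b}|G_{ab}|^2\le m$, the first two terms contribute at most $C\sqrt{D\delta}$, by \eqref{means}. For the third, let $S'$ be the matrix with entries $\int_{|y|\le\varepsilon}y^2\nu_{ab}(dy)$. Its columns have squared norm at most $2D\delta$. Resampling one coordinate of $\omega$ changes $g$ by at most $2$ in $\ell^1$ norm, by Proposition \ref{basic}(2). The Efron--Stein inequality \cite{BLM} gives $\E\|S'(g-\E g)\|_2^2\le4mD\delta$. So the third term also contributes at most $C\sqrt{D\delta}$.

With \eqref{ends} and \eqref{poisson}, we get $|\Phi^H-\Phi|\le CD\varepsilon+C(D/\varepsilon)^C\delta^\gamma$. It remains to take for $\varepsilon$ a small power of $\delta$.
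\end{proof}

\subsection{Step 4: removal of the bound on the rows}

\begin{lemma}\label{grad}
Let $Z\in\cZ$ and $G=(H-Z)^{-1}$. Suppose that $|\Phi^H(Z')-\Phi(Z')|\le\varepsilon$ whenever $|Z'_a-Z_a|\le\eta_a/2$ for all $a$. Then $\frac1m\sum_a\eta_a|\E G_{aa}-f_a(Z)|\le C\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
We may assume $0<\varepsilon\le1/4$. Let $E$ be diagonal and unitary. The function $u\mapsto\Psi(H,Z+uE\eta)$ has derivative $\frac1\pi\im\Tr(E\eta G)$ at $0$, and its second derivative is at most $4m$ in modulus for $|u|\le1/2$. Write Taylor's formula at $u=\sqrt\varepsilon$ for $H$ and for the lifts, let $k\to\infty$, subtract, and optimize over $E$.
\end{proof}

Fix $Z^0\in\cZ$ and $\beta\in(0,1)$, and put $\delta=p+\tau/\min_a\im Z^0_a$. For $s\in[0,\infty)^m$, let $Z=Z^0+i\diag(s)$ and $h_a(s)=\eta_a\im f_a(Z)$. In the system \eqref{system}, Proposition \ref{basic}(2) bounds $|1/G_{aa}+Z_a|$ by a finite random variable whose law does not depend on $s$. Hence $h_a(s)\to1$ as $s_a\to\infty$, uniformly in the other coordinates. Choose $K>0$ such that $h_a(s)>\beta$ when $s_a=K$. Apply Brouwer's theorem to the map which sends $s$ to the projection of $(s_a+\beta-h_a(s))_a$ on $[0,K]^m$. We obtain $s$ such that
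\begin{equation}\label{scaling}
h_a(s)\ge\beta\ \text{ for all }a,\qquad h_a(s)=\beta\ \text{ if }s_a>0 .
\end{equation}

This choice of $Z$ bounds the rows. In the notation of \eqref{system}, let
$$
\Xi_a=\sum_{b,l}\min\Big\{\frac{X_{ab,l}^2}{\eta_a\eta_b},1\Big\}\,\eta_b\im g_{ab,l}\ \le\ \frac{\im\xi_a}{\eta_a}.
$$
It is a compound Poisson variable with jumps in $[0,1]$, so $\E e^{-u\Xi_a}\le\exp(-(1-e^{-u})\E\Xi_a)$. By Proposition \ref{basic}(2),
$$
\beta\le h_a(s)\le\E\frac1{1+\Xi_a}=\int_0^\infty e^{-u}\,\E e^{-u\Xi_a}\,du\le\frac1{\E\Xi_a}.
$$
On the other hand $\E\Xi_a\ge\beta\sum_b\E\min\{X_{ab}^2/(\eta_a\eta_b),1\}$, by \eqref{scaling}. So Proposition \ref{rows} applies, with $D=4\beta^{-2}$ and $2\delta$, to all the $Z'$ of Lemma \ref{grad}. We get
\begin{equation}\label{atZ}
|\Phi^H(Z)-\Phi(Z)|+\frac1m\sum_a\eta_a|\E G_{aa}-f_a(Z)|\le C\beta^{-C}\delta^\gamma ,
\end{equation}
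where $G=(H-Z)^{-1}$.

We now return to $Z^0$. Let $\alpha_j$ be the eigenvalues of $i\diag(s)\eta^{-1/2}G\eta^{1/2}$. For $0\le u\le1$,
$$
\frac{\det(H-Z+iu\diag(s))}{\det(H-Z)}=\prod_j(1+u\alpha_j)\ne0 .
$$
Use $|\Arg(1+\alpha)|\le\pi|\alpha|$, the bound of $\sum|\alpha_j|^2$ by the squared Hilbert--Schmidt norm, and Proposition \ref{basic}(1). This gives
$$
\frac1m|\Psi(H,Z^0)-\Psi(H,Z)|\le\Big(\frac1m\sum_{a:\,s_a>0}\eta_a\im G_{aa}\Big)^{1/2}.
$$
Applied to the lifts, this inequality and \eqref{scaling} give $|\Phi(Z^0)-\Phi(Z)|\le\sqrt\beta$. Applied to $H$, together with \eqref{atZ}, it gives $|\Phi^H(Z^0)-\Phi^H(Z)|\le(\beta+C\beta^{-C}\delta^\gamma)^{1/2}$. Taking for $\beta$ a small power of $\delta$, we conclude that
\begin{equation}\label{final}
|\Phi^H(Z^0)-\Phi(Z^0)|\le C\Big(p+\frac\tau{\min_a\im Z^0_a}\Big)^\gamma\qquad\text{for all }Z^0\in\cZ .
\end{equation}

Item (1) of Theorem \ref{main} follows from \eqref{final} and Lemma \ref{grad}. For item (2), we may assume that $\varepsilon=(p+\tau/\lambda)^{1/2}$ lies in $(0,1)$. For all real $u$,
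$$
1_{u\le x}-\varepsilon\le\frac1\pi\arccot\frac{u-x-\lambda/2}{\varepsilon\lambda}\le1_{u\le x+\lambda}+\varepsilon .
$$
Apply \eqref{final} at $z=x\pm\lambda/2+i\varepsilon\lambda$, where $p+\tau/\im z\le\varepsilon$, and use \eqref{ends}. This gives both inequalities. If $\tau=0$, let $\lambda\to0$ and use right continuity. Theorem \ref{main} is proved.

\section{Further Results and Remarks}\label{further}

\subsection{The finite variance case}
Here the variables $\xi_a$ concentrate, and \eqref{system} reduces to the known equations. We include the short argument in order to make the link with \cite{HLN06,HLN07}.

\begin{coro}
In the Gram case, let $Y_{ij}=\sigma_{ij}x_{ij}/\sqrt n$, where the $\sigma_{ij}$ are uniformly bounded and the $x_{ij}$ are i.i.d.\ with a fixed centered law of variance $1$. Let $A$ be arbitrary, and let $N/n$ be bounded away from $0$ and $\infty$. Put $S=(\E X_{ab}^2)$, and let $\mathsf t=(\mathsf t_a(z))$ be the vector of Stieltjes transforms \cite[Theorem 2.4]{HLN07} which solves
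\begin{equation}\label{dyson}
\mathsf t_a=\big[(B-z-\diag(S\mathsf t))^{-1}\big]_{aa}.
\end{equation}
Then $\frac1m\sum_a\varphi_a(G_{aa}-\mathsf t_a(z))\to0$ almost surely, for each $z\in\Cp$ and all uniformly bounded deterministic weights.
\end{coro}

\begin{proof}
As in Corollary \ref{gram}, it suffices to treat expectations. Truncate the $x_{ij}$ at $n^{1/4}$ and recenter them. The mean squared Hilbert--Schmidt norm of the change is $o(m)$, so the limit is not affected. Now (\ref{A2}) holds with $p=0$ and $\tau=O(n^{-1/4})$, and $\max_a\E|\xi_a-(Sf)_a|^2\to0$. By the resolvent identity and the Cauchy--Schwarz inequality, $f=(f_a(z))$ solves \eqref{dyson} up to a uniform error $o(1)$. For $\im z$ large, the right side of \eqref{dyson} is a $\frac12$-contraction in supremum norm, so $\max_a|f_a-\mathsf t_a|\to0$. Theorem \ref{main}(1) gives the result for such $z$, and Vitali's theorem extends it to $\Cp$.
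\end{proof}

\begin{rem}
Let $A$ be pseudo-diagonal, with $N\le n$. Then \eqref{system} is scalar: for $i\le N$, $\pi_i$ is the law of $(-z-\xi_i+A_{ii}^2/(z+\xi_{N+i}))^{-1}$. With $\mathsf t_i=zT_i$ and $\mathsf t_{N+j}=z\tilde T_j$, equation \eqref{dyson} reads
$$
\frac1{T_i}=-z^2\Big(1+\frac1n\sum_j\sigma_{ij}^2\tilde T_j\Big)+\frac{A_{ii}^2}{1+\frac1n\sum_k\sigma_{ki}^2T_k},
$$
and similarly for $\tilde T_j$. This is the discrete form, at the point $z^2$, of the system of \cite{HLN06}.
\end{rem}

\subsection{The sparse case}
When $\tau=0$, Theorem \ref{main}(2) has no scale and also controls atoms. The choice $x=0$ gives a rank formula over $\R$. In contrast with \cite{BLS,CEGHR,HMZ}, it is not explicit, but it allows any deterministic part and any profile, and it comes with a rate.

\begin{coro}
Let $A$ be any real $N\times n$ matrix, and let $Y$ have independent real entries with $\Pb(Y_{ij}\ne0)\le p$. Then
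$$
\big|\E\rank(A+Y)-N\mu^{\rm sv}((0,\infty))\big|\le C(N+n)p^\gamma .
$$
\end{coro}

\subsection{Sharpness}
Some negligibility is necessary. Take $N=n$, $A=0$, and $Y$ diagonal with independent symmetric entries $\pm\tau$. All the singular values equal $\tau$. In \eqref{system}, however, $\xi_a=0$ with probability $e^{-1}$, so $\mu^{\rm sv}(\{0\})\ge e^{-1}$. Hence the error in Theorem \ref{main}(2) is not small for $\lambda<\tau$, however large $n$ is.

The exponent $\gamma$ cannot exceed $1/2$. Let $A$ be the $n\times n$ matrix of ones, and let $Y_0$ have independent Bernoulli entries of parameter $p=n^{-2}$. The matrices $A+Y_0$ and $A-Y_0$ have the same equivalent. We always have $\|A-Y_0\|\le n$, whereas $\|A+Y_0\|>n$ as soon as $Y_0\ne0$, an event of probability at least $1-e^{-1}$. For one of the two matrices, therefore, $|\E F^H(n)-F(n)|\ge\sqrt p/7$. We do not know whether Theorem \ref{main} holds with $\gamma=1/2$.

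\begin{thebibliography}{99}
\bibitem{AEK} J. Alt, L. Erd\H{o}s and T. Kr\"uger. Local law for random Gram matrices. \emph{Electron. J. Probab.} 22, 2017.
\bibitem{ACDGM} B. Au, G. C\'ebron, A. Dahlqvist, F. Gabriel and C. Male. Freeness over the diagonal for large random matrices. \emph{Ann. Probab.} 49, 2021.
\bibitem{BBvH} A. Bandeira, M. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.} 41, 2013.
\bibitem{BDG} S. Belinschi, A. Dembo and A. Guionnet. Spectral measure of heavy tailed band and covariance random matrices. \emph{Comm. Math. Phys.} 289, 2009.
\bibitem{BG} G. Ben Arous and A. Guionnet. The spectrum of heavy tailed random matrices. \emph{Comm. Math. Phys.} 278, 2008.
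\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"{\i}. Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph. \emph{Ann. Probab.} 39, 2011.
\bibitem{BL} C. Bordenave and M. Lelarge. Resolvent of large random graphs. \emph{Random Structures Algorithms} 37, 2010.
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez. The rank of diluted random graphs. \emph{Ann. Probab.} 39, 2011.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien. The rank of sparse random matrices. arXiv:1906.05757.
\bibitem{DE} A. Douady and C. Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.} 157, 1986.
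\bibitem{DS} R. B. Dozier and J. W. Silverstein. On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices. \emph{J. Multivariate Anal.} 98, 2007.
\bibitem{Dud} R. M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.} 6, 1978.
\bibitem{FH} K. Fan and A. J. Hoffman. Lower bounds for the rank and location of the eigenvalues of a matrix. \emph{Nat. Bur. Standards Appl. Math. Ser.} 39, 1954.
\bibitem{Gir} V. L. Girko. \emph{Theory of Stochastic Canonical Equations}, Vol.~I. Kluwer, 2001.
\bibitem{HLN06} W. Hachem, P. Loubaton and J. Najim. The empirical distribution of the eigenvalues of a Gram matrix with a given variance profile. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006. arXiv:math/0411333.
\bibitem{HLN07} W. Hachem, P. Loubaton and J. Najim. Deterministic equivalents for certain functionals of large random matrices. \emph{Ann. Appl. Probab.} 17, 2007.
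\bibitem{HMZ} R. van der Hofstad, N. M\"uller and H. Zhu. The rank of sparse symmetric matrices over arbitrary fields. arXiv:2301.12978.
\bibitem{Jung} P. Jung. L\'evy--Khintchine random matrices and the Poisson weighted infinite skeleton tree. \emph{Trans. Amer. Math. Soc.} 370, 2018.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Male} C. Male. The limiting distributions of large heavy Wigner and arbitrary random matrices. \emph{J. Funct. Anal.} 272, 2017.
\bibitem{Mar} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem{ZA} A. Yu. Zaitsev and T. V. Arak. On the rate of convergence in Kolmogorov's second uniform limit theorem. \emph{Theory Probab. Appl.} 28, 1984.
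\end{thebibliography}

\end{document}
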